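# Universal differential equations: five variables suffice, and order four is optimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bournez and Pouly constructed a polynomial ODE, in an estimated three hundred or more variables, whose solutions approximate every continuous function on $\mathbb R$ within any positive continuous error. We give an explicit system in five variables with the same properties. We also prove that Rubel's fourth-order theorem holds with analytic solutions determined by their initial data, and that it fails for analytic solutions of every third-order equation.

## 1. Results

Call a family of functions $\mathbb R\to\mathbb R$ *universal* if, for all $f\in C(\mathbb R)$ and all positive $\varepsilon\in C(\mathbb R)$, it contains a function $y$ with $|y(t)-f(t)|<\varepsilon(t)$ for all $t$.

### Previous results

- Rubel [R] found an algebraic differential equation (ADE) $P(y',y'',y''',y'''')=0$ whose $C^\infty$ solutions are universal. His solutions are glued from pieces. He asked whether the approximating solution can be required to be the unique solution for its initial data.
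- Boshernitzan [B] obtained ADEs whose analytic solutions are dense on compact intervals; one of them has order seven. Laczkovich and Ruzsa [LR] obtained uniform approximation on all of $\mathbb R$ by analytic solutions of one ADE.
- Bournez and Pouly [BP] constructed a polynomial system whose first coordinates are universal, with initial data computable from $(f,\varepsilon)$. They do not write the system down, and they estimate its dimension at more than 300. From it they derive a universal ADE, of unspecified order, with unique analytic solutions.
- Couturier and Jacquet [CJ] constructed a smooth, non-algebraic equation $y'''=F(y,y',y'')$ whose solutions are dense on a compact interval. They note that autonomous Lipschitz equations of order two cannot do this.

I know of no earlier improvement on the dimension in [BP], and of no earlier lower bound excluding ADEs of order three.

### New results

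Put
$$z=x_1+ix_2,\quad w=x_3+ix_4,\quad p=x_1^2+x_2^2,\quad q=x_3^2+x_4^2,\quad D=q+p^4x_3^2 .$$
Consider the following system in five real variables. It has degree 13 and integer coefficients.
$$
\begin{aligned}
\dot z&=(6q\,x_1x_2+ipD)\,z,\\
\dot w&=\big(p(6x_1x_2+x_1+x_2)+iD\big)\,w,\\
\dot y&=2pq\,(x_1+x_2).
\end{aligned}\tag{1}
$$

**Theorem 1.** For every continuous $f$ and positive continuous $\varepsilon$ on $\mathbb R$, there is $\alpha>|f(0)|$ such that the unique solution of (1) with
$$z(0)=\sqrt\alpha,\qquad w(0)=\sqrt{\alpha+f(0)},\qquad y(0)=f(0)$$
exists on $\mathbb R$, is analytic, and satisfies $|y(t)-f(t)|<\varepsilon(t)$ for all $t$. Such an $\alpha$ can be computed from names of $f$ and $\varepsilon$, in the sense of computable analysis.

Moreover, $y=q-p$. Thus the system for $(z,w)\in\mathbb R^4$ is already universal with this quadratic output.

**Theorem 2.** There is a nonzero $P\in\mathbb Z[X_1,\dots,X_4]$ such that the analytic solutions of $P(y',y'',y''',y'''')=0$ are universal. The approximating solution can be chosen to be the only analytic solution with its values $y(0),\dots,y''''(0)$.

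**Theorem 3.** For every nonzero real polynomial $P$, the solutions of $P(t,y,y',y'',y''')=0$ that are analytic on $[0,1]$ form a nowhere dense subset of $C[0,1]$.

Suppose $\dot x=F(t,x)$ is a polynomial system in at most three unknowns, and $y=h(t,x)$ is a polynomial output. Then $t,y,y',y'',y'''$ are five polynomials in four variables. They are algebraically dependent, so Theorem 3 applies. This gives the following minima.

| Universal object | Minimum |
|---|---|
| ADE with analytic solutions | order exactly 4 |
| Polynomial ODE with polynomial output | dimension exactly 4 |
| Polynomial ODE with a coordinate as output | dimension 4 or 5 |

I do not decide between 4 and 5 in the last row.

## 2. The construction

The system (1) is a time change of a kicked rotor whose period map approaches Chirikov's standard map at large momentum. We use the familiar symbolic dynamics of that map for strong kicks (compare [AA]). At each kick we choose whether the momentum and the output go up or down. At large momentum, each kick moves the output little and takes much less time still.

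Let $g$ be one of two functions: $g\equiv1$, or $g(v)=1/(1+\bar v)$, where $\bar v$ is the point of $[-\frac12,\frac12]$ nearest to $v$. For $p>0$ put
$$\kappa(s,p)=\frac{p^2}{1+p^4\cos^2s},$$
and consider
$$
\frac{d\theta}{ds}=p,\quad
\frac{dp}{ds}=6\kappa\sin2\theta,\quad
\frac{dy}{ds}=\frac{2\kappa}{\sqrt p}(\sin\theta+\cos\theta),\quad
\frac{dt}{ds}=\frac{\kappa}{p^3}\,g(y/p).\tag{2}
$$

**Proposition 4.** Given $f$ and $\varepsilon$, there are uncountably many $\alpha>0$ for which the solution of (2) starting at $(\theta,p,y,t)=(0,\alpha,f(0),0)$ has these properties:

- it exists for all $s\in\mathbb R$, and $s\mapsto t(s)$ maps onto $\mathbb R$;
- $|y(s)|\le p(s)/2$ and $|y(s)-f(t(s))|<\varepsilon(t(s))$ for all $s$.

One such $\alpha$ is computable from $f$ and $\varepsilon$.

By uniqueness, $\theta$ is odd and $p$ is even. For $s\ge0$ set
$$y^\pm(s)=y(\pm s),\qquad t^\pm(s)=\pm t(\pm s),\qquad a^\pm(\theta)=\sin\theta\pm\cos\theta .$$
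Then
$$\frac{dy^\pm}{ds}=2\kappa p^{-1/2}a^\pm(\theta),\qquad \frac{dt^\pm}{ds}=\kappa p^{-3}g(y^\pm/p).$$
It therefore suffices to work with $s\ge0$ and make each $y^\pm$ track $f(\pm t^\pm)$. A subscript $n$ denotes the value at $s=n\pi$. Put $\psi_n=\theta_n+\frac\pi2p_n$.

### 2.1 One period

All $O$-constants in this section are absolute. The notation $o(1)$ refers to $p_n\to\infty$, uniformly in the other data.

**Lemma 5.** If $p_n$ is large, the solution exists on $[n\pi,(n+1)\pi]$ and satisfies $|p-p_n|\le20$ there. Moreover:

**(a)** We have
$$p_{n+1}=p_n+6\pi\sin2\psi_n+o(1),\qquad \psi_{n+1}=\psi_n+\pi p_{n+1}+o(1).$$
The gradients of both errors with respect to $(\psi_n,p_n)$ are also $o(1)$.

**(b)** We have $y^\pm_{n+1}-y^\pm_n=p_n^{-1/2}(2\pi a^\pm(\psi_n)+o(1))$. The gradient of this increment, and the total variation of $y^\pm$ over the period, are $O(p_n^{-1/2})$.

**(c)** We have $p_n^{-3}\le t^\pm_{n+1}-t^\pm_n\le7p_n^{-3}$. This increment has local Lipschitz constant $O(p_n^{-3})$ in $(\psi_n,p_n,y_n^\pm)$.

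*Proof.* Take $n=0$ and write $\kappa_0(s)=\kappa(s,p_0)$. Then
$$\int_0^\pi\kappa_0\,ds=\frac{\pi p_0^2}{\sqrt{1+p_0^4}}=\pi+o(1).$$
For $|p-p_0|\le20$ we have $\kappa=\kappa_0(1+O(1/p_0))$, and $\partial_p^j\kappa=O(\kappa_0p_0^{-j})$ for $j=1,2$. Since $6\pi<20$, the solution stays in this range of $p$.

Outside the interval $|s-\pi/2|\le p_0^{-3/2}$, the integral of $\kappa_0$ is $O(p_0^{-1/2})$. Hence $p=p_0+o(1)$ before this interval, $\theta=\psi_0+o(1)$ on it, and $p=p_1+o(1)$ after it. Integration gives the formulas for $p_1$ and $y_1^\pm$. It also gives $\theta_1=\psi_0+\frac\pi2p_1+o(1)$, and hence the formula for $\psi_1$. The bounds in (c) follow from $2/3\le g\le2$.

The first and second derivatives in $(\theta,p)$ of the first two right-hand sides of (2) are $O(1+\kappa_0)$, which has bounded integral. By Gronwall's inequality, the first and second derivatives of $(\theta(s),p(s))$ in the initial data are $O(1)$. This gives the gradient and Lipschitz bounds in (b) and (c).

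Finally, each error $R$ in (a) is $o(1)$ and has bounded second derivatives. Thus $|\nabla R|\le o(1)/h+O(h)$ for every $h\in(0,1)$, so $\nabla R=o(1)$. ∎

### 2.2 Proof of Proposition 4

Replace $f$ by a piecewise linear function within $\varepsilon/2$ of it, keeping $f(0)$, and halve $\varepsilon$. Choose a continuous nondecreasing $L\ge1$ such that $L(T)$ bounds $|f|$, $1/\varepsilon$ and the Lipschitz constant of $f$ on $[-T,T]$. Put
$$H(T)=K^2L(T)^2,\qquad T_n=\max(t_n^+,t_n^-),\qquad e^\pm=y^\pm-f(\pm t^\pm),$$
where $K$ is a sufficiently large absolute constant.

**Windows.** A *window* is an interval $[\frac\pi{12},\frac\pi6]+\frac{j\pi}4$ with $j\in\mathbb Z$. On every window,
$$|\sin2\psi|\ge\tfrac12,\qquad|\cos2\psi|\ge\tfrac12,\qquad|a^\pm(\psi)|\ge\tfrac13 .$$
Its *type* is the triple of signs of $(\sin2\psi,a^+,a^-)$. For $j=0,\dots,7$ the types are
$$++-,\quad+++,\quad-++,\quad--+,\quad+-+,\quad+--,\quad---,\quad-+-.$$
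So every interval of length at least $51\pi/12$ contains two windows of each of the eight types in its interior.

**Nested intervals.** We construct compact parameter intervals $J_0\supset J_1\supset\cdots$ such that on $J_n$:

1. $\partial_\alpha\psi_n\ne0$ and $|\partial_\alpha p_n|\le|\partial_\alpha\psi_n|$, and $\psi_n(J_n)$ has length at least $51\pi/12$;
2. $p_n\ge H(T_n+1)-70$.

Both conditions hold for $J_0=[H(2),H(2)+9]$. Condition 2 makes Lemma 5 applicable.

Given $J_n$, choose any reference parameter in it, and mark values at that parameter with a star. Prescribe a type by the following rules.

- Take $\sin2\psi>0$ ("raise") if $p_n^*<H(T_n^*+2)$. Otherwise take $\sin2\psi<0$ ("lower").
- For each sign $\pm$, take $a^\pm>0$ if $e_n^{\pm*}<0$. Otherwise take $a^\pm<0$.

Select either of two windows of this type in $\psi_n(J_n)$, and let $J_{n+1}$ be its preimage. On $J_{n+1}$, Lemma 5(a) gives
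$$|\partial_\alpha p_{n+1}|\ge(6\pi-1-o(1))|\partial_\alpha\psi_n|\ge17|\partial_\alpha\psi_n|,$$
$$|\partial_\alpha\psi_{n+1}|\ge\pi|\partial_\alpha p_{n+1}|-2|\partial_\alpha\psi_n|\ge3|\partial_\alpha p_{n+1}|\ge51|\partial_\alpha\psi_n|.\tag{3}$$
This proves condition 1 at the next stage.

By (3), for $k<n$ the curve $(\psi_k,p_k)(J_n)$ has length $O(51^{k-n})$. Also $p_n/p_k\le1+20(n-k)$. Summing the derivative bounds in Lemma 5(b) shows that $y_k^\pm$ oscillates by $O(51^{k-n}p_k^{-1/2})$ on $J_n$, for $k\le n$. Summing those in (c) then bounds the oscillation of $t_n^\pm$. Thus
$$\operatorname{osc}_{J_n}y_n^\pm=O(p_n^{-1/2}),\qquad
\operatorname{osc}_{J_n}t_n^\pm=O(p_n^{-3}),\qquad
\operatorname{osc}_{J_n}p_n\le41.\tag{4}$$
For $n\ge1$, the last bound holds because $p_{n-1}$ oscillates by at most $\pi/12$ and $|p_n-p_{n-1}|\le20$.

To prove condition 2 on $J_{n+1}$, let $m\le n$ be the last lowering step. Then $p_{m+1}\ge H(T_m^*+2)-61$, and each later step increases $p$ by at least 9. By Lemma 5(c) and (4),
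$$T_{n+1}\le T_m^*+O\Big(\sum_{j\ge0}(K^2-70+9j)^{-3}\Big)\le T_m^*+1 .$$
Condition 2 follows. If there has been no lowering step, the same estimate gives $T_{n+1}\le1$, while $p_{n+1}\ge H(2)$. This completes the induction.

By (3), $|J_n|=O(51^{-n})$. Let $\alpha$ be the common point of the $J_n$. There are two disjoint choices at every stage, so uncountably many $\alpha$ arise.

**Time is unbounded.** Suppose $T_n$ were bounded. By (4), raising would then occur only below a fixed value of $p_n$, so $p_n$ would be bounded. This contradicts the lower bound in Lemma 5(c). Hence $T_n\to\infty$. Since $t_n^+$ and $t_n^-$ agree within a factor of 7, both tend to infinity.

**Tracking.** Condition 2 gives $L(T_n+1)\le2\sqrt{p_n}/K$. Hence $f(\pm t^\pm)$ varies by $O(p_n^{-5/2})$, both during the $n$th period and across $J_n$. Drop the superscript $\pm$. By Lemma 5(b) and (4), there is an absolute constant $C\ge1$ such that
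$$|e_n-e_n^*|<Cp_n^{-1/2},\qquad |e(s)-e_n|\le Cp_n^{-1/2}\quad(n\pi\le s\le(n+1)\pi).$$

If $|e_n|\ge Cp_n^{-1/2}$, then $e_n$ and $e_n^*$ have the same sign. The chosen kick moves $y$ in the opposite direction by at least $2p_n^{-1/2}$, so $|e_{n+1}|\le|e_n|-p_n^{-1/2}$. Otherwise $|e_{n+1}|\le2Cp_n^{-1/2}$.

We have $e_0=0$, and $p_{n+1}/p_n$ is uniformly close to 1 for large $K$. Induction therefore gives $|e_n|\le3Cp_n^{-1/2}$. Throughout the $n$th period,
$$|e|\le4Cp_n^{-1/2}\le\frac{8C}{K\,L(T_n+1)}<\varepsilon(\pm t^\pm).$$
Also $|y^\pm|\le L(T_n+1)+1\le p/2$.

**Computability.** The piecewise linear approximation and $L$ can be computed from names of $f$ and $\varepsilon$. The proof tolerates an error of 1 in the comparison in the first rule, and of $(p_n^*)^{-1/2}$ in the second. So each choice requires only finite precision.

The flow of (2) over finitely many periods is computable, since the field is computable and has known Lipschitz bounds. A window in the interior of $\psi_n(J_n)$ can be found by search, and its preimage is computable by strict monotonicity. Since $|J_n|=O(51^{-n})$, this computes $\alpha$. ∎

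### 2.3 Proof of Theorem 1

Apply Proposition 4 with the second choice of $g$, and set
$$q=p+y>0,\qquad z=\sqrt p\,e^{i\theta},\qquad w=\sqrt q\,e^{is}.$$
Then $D=q(1+p^4\cos^2s)$, so $\kappa D=p^2q$. Since $|y|\le p/2$, we have $dt/ds=\kappa/(p^2q)=1/D$. In the time $t$, equations (2) become
$$\dot\theta=pD,\qquad \dot s=D,\qquad\dot p=12pq\,x_1x_2,\qquad\dot y=2pq(x_1+x_2).$$
Substituting into $\dot z/z=\dot p/(2p)+i\dot\theta$ and $\dot w/w=(\dot p+\dot y)/(2q)+i\dot s$ gives (1). Solutions of a polynomial ODE are unique and analytic. ∎

## 3. Proof of Theorem 2

Take $g\equiv1$, and put $z=\sqrt p\,e^{i\theta}$ and $c+i\sigma=e^{is}$. In the time $t$, equations (2) become
$$\dot z=\big(6px_1x_2+ip^2(1+p^4c^2)\big)z,\qquad
\dot c+i\dot\sigma=ip(1+p^4c^2)(c+i\sigma),\qquad
\dot y=2p^2(x_1+x_2).$$
Thus $y',y'',y''',y''''$ are four elements of the domain $\mathbb Q[x_1,x_2,c,\sigma]/(c^2+\sigma^2-1)$. This domain has transcendence degree 3, so they are algebraically dependent.

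Consider the maximal solutions starting at $(z,c,\sigma)=(\sqrt\alpha,1,0)$, for $\alpha>0$. They are analytic on a connected open set $\Omega$ of pairs $(t,\alpha)$. Choose a nonzero integer polynomial $P$ of least degree such that $P(y',\dots,y'''')=0$ on $\Omega$.

The solutions of this equation are universal by Proposition 4. By Theorem 3, whose proof below is independent, $P$ involves $X_4$. By minimality, the analytic function
$$S(t,\alpha)=\frac{\partial P}{\partial X_4}(y',\dots,y'''')$$
does not vanish identically on $\Omega$.

Cover $\Omega$ by countably many open rectangles. In each, $S(t,\cdot)$ vanishes identically for only countably many $t$. So there is $t_0$ such that $S(t_0,\cdot)$ has only countably many zeros.

Apply Proposition 4 to $f(\cdot-t_0)$ and $\varepsilon(\cdot-t_0)$. Among the uncountably many resulting $\alpha$, choose one with $S(t_0,\alpha)\ne0$. Then $y(\cdot+t_0)$ approximates $f$ within $\varepsilon$.

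By the implicit function theorem, near the initial jet of this solution the equation $P=0$ is equivalent to an analytic equation $y''''=F(y',y'',y''')$. This gives local uniqueness, and hence global uniqueness among analytic solutions. ∎

## 4. Proof of Theorem 3

Notation in this section is independent of Sections 2 and 3.

A third-order equation has a two-dimensional fibre over each point $b=(t,y)$. We show that solutions converging to a nowhere monotone function must circulate along a fixed cycle of curves in these fibres. We then show that the drift of $y$ per circuit has essentially constant sign, a contradiction.

The blow-up argument adapts Seidenberg's reduction [S]. The normal forms and the pairing of exponential with logarithmic passages adapt ideas from Dulac's problem (see [I]). We prove the versions needed here, in which $b$ also moves. Two general theorems are quoted.

**Resolution [H].** Let $W_0$ be a smooth quasi-projective variety over $\mathbb R$ with a morphism to a projective variety. Then $W_0$ has a smooth projective compactification to which the morphism extends, with a simple normal crossings divisor as boundary.

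**O-minimality [DM].** The real field with exponentiation and restricted analytic functions is o-minimal. "Definable" refers to this structure. By cell decomposition, definable functions are piecewise $C^1$, and the following holds.

> **(O)** If finitely many definable sets cover $U\times(0,u_0)$, where $U$ is an open box, then one of them contains $U'\times(0,u_1)$ for some open box $U'$ and some $u_1>0$.

### 4.1 A compact model

We induct on the order $r\le3$ of $P$. An analytic solution annihilates an irreducible factor of $P$, so assume $P$ is irreducible. The case $r=0$ and the equation $y'=0$ are immediate.

Otherwise let $W$ be the product of the hypersurface $\{P=0\}$ in $(t,y,\dots,y^{(r)})$-space with $3-r$ affine lines. Then $\dim W=4$. Differentiation defines a rational vector field $X$ on $W$ with $Xt=1$ and $Xy=y'\not\equiv0$. The extra coordinates are treated as constants.

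Choose a nonempty Zariski open set $W_0=W\cap\{Q\ne0\}$ on which $y'$ and $\partial P/\partial y^{(r)}$ are invertible. Resolution gives $M\supset W_0$, a boundary divisor $E$, and a morphism $b=(t,y):M\to\mathbb P^1\times\mathbb P^1$.

Call a solution *liftable* if, for some values of the extra constants, $Q$ does not vanish identically along it. Any other solution annihilates all coefficients of $Q$ with respect to those constants, and one of these coefficients is prime to $P$. Taking a resultant shows that all non-liftable solutions satisfy a fixed equation of lower order. They are nowhere dense by induction.

Since $M$ is projective, a liftable solution gives an analytic curve $\gamma:[0,1]\to M(\mathbb R)$. It meets $E$ at finitely many times, called *crossings*, and elsewhere is an integral curve of $X$. It is immersed because $t(\gamma(t))=t$.

Continuous functions that are monotone on no interval are dense in $C[0,1]$. It therefore suffices to prove the following.

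**Proposition 6.** Every open box $U\subset(0,1)\times\mathbb R$ has an open subbox such that no nowhere monotone function whose graph meets that subbox is a uniform limit of liftable solutions.

Work with real points over $U$. To *shrink* means to replace $U$ by a subbox. By shrinking, any given analytic function of $b$ can be made identically zero or nowhere zero.

After shrinking, $b$ is a proper submersion on $M$ and on all intersections of components of $E$. There are then local coordinates $(b,x,z)$ in which $E=\{x=0\}$ at a *simple point*, or $E=\{xz=0\}$ at a *corner*.

Multiply $X$ by a monomial to obtain an analytic field of the corresponding form
$$V=Ax\partial_x+G\partial_z+C\cdot\partial_b
\qquad\text{or}\qquad
V=Ax\partial_x+Bz\partial_z+C\cdot\partial_b .$$
Choose the monomial so that the *coefficient ideal*, $(A,G,C)$ or $(A,B,C)$, does not vanish identically on any component of $E$. Then $V$ is determined up to a unit. The components $Vt$ and $Vy$ of $C$ are monomials in the equations of $E$, times units. Away from $E$ take $V=X$.

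After shrinking, any proper algebraic subset of a component of $E$ is a finite disjoint union of analytic sections over $U$. Blowing up such a section preserves all the properties above, and the curves $\gamma$ lift. We always choose coordinates in which the section under study is $\{x=z=0\}$.

Call a component of $E$ *vertical* if $C=0$ on it. A *singular section* is a section of simple points on a vertical component which is, in each fibre, an isolated zero of $G|_E$.

### 4.2 Reduction of singularities

**Lemma 7.** After finitely many blow-ups and shrinkings, the following hold.

- **(R1)** At every corner, $(A,B,C)\ne0$. At every simple point, $(A,G,C)\ne0$ or $G_z\ne0$.
- **(R2)** On every singular section, $G_z\ne0$. In suitable coordinates, with $Vt=x^k$, either $x^k$ divides $A$, or $A=x^a\cdot\text{unit}$ with $0\le a<k$. If $a=0$, then $G_z/A<0$.
- **(R3)** At a corner with $C=0$, neither $A/B$ nor $B/A$ is a positive integer.

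*Proof of (R1).* Repeatedly blow up the sections violating (R1). For such a section, let $\nu\ge1$ be the order in $(x,z)$ of the coefficient ideal, for generic $b$. The *restricted order* on a component of $E$ is the order of the restriction of this ideal to that component. It is finite and at least $\nu$.

Let $\eta$ be an equation of the exceptional divisor. At a corner, the new ideal is $\eta^{-\nu}(A,B,C)$. The restricted order on each old component therefore drops by $\nu$.

At a simple point, the charts $z=x\tilde z$ and $x=\tilde xz$ give, respectively,
$$Ax\partial_x+(G/x-\tilde zA)\partial_{\tilde z}+C\cdot\partial_b,\qquad
(A-G/z)\tilde x\partial_{\tilde x}+(G/z)z\partial_z+C\cdot\partial_b.\tag{5}$$
The new ideal is $\eta^{-\mu}(A,G/\eta,C)$, where
$$\mu=\min(\operatorname{ord}A,\operatorname{ord}G-1,\operatorname{ord}C)\in\{\nu-1,\nu\}.$$
The restricted order on the old component drops by at least $\mu$.

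In both cases, one generator restricts on the new component to a nonzero binary form of degree $\nu$. So restricted orders on the new component are at most $\nu$, and $\nu$ never increases.

If the process did not stop, König's lemma would give an infinite chain of offending sections, each lying over the preceding one. Along a tail of the chain, $\nu$ is constant and equals the restricted order on the newest component.

In this tail, the successor of a corner cannot lie on the strict transform of the newest component, where the restricted order has dropped to zero. So consecutive corners all lie on one fixed old component, whose restricted order keeps dropping. A simple point must therefore occur. There are two possibilities at such a point.

- *Suppose $\mu=0$.* Then $\nu=1$, and the linear part of $G$ is a nonzero multiple of $x$. Since the restricted order is 1, $A$ or $C$ has nonzero $z$-derivative. By (5), the new ideal is trivial except at the corner, where it is $(\tilde x,z)$. One more blow-up makes it trivial, and the chain ends.
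- *Suppose $\mu\ge1$.* The restricted order on the old component falls below $\nu$, so the successor is again simple. The exponent of $x$ in $Vt$ drops by $\mu$. This cannot continue forever.

This proves (R1).

*Proof of (R2).* At a singular section, $A\ne0$ or $G_z\ne0$. By (5), blowing it up preserves (R1), and $V$ needs no rescaling. The new component is vertical. On it, the new coefficient $G$ is $G_x+(G_z-A)\tilde z$, so it carries at most one singular section.

If $A\ne0$, the ratio $G_z/A$ has decreased by 1 at that section. Repeat until the ratio is negative or no singular section remains.

If $A=0$ on the section, blow up $k$ times. The value of $G_z$ is unchanged, and $A$ becomes $A(b,x,\varphi(b,x)+x^kz)$ for some analytic $\varphi$. After shrinking, this has the required form.

*Proof of (R3).* Blowing up a corner replaces $(A,B)$ by $(A,B-A)$ and $(A-B,B)$. Finitely many such steps remove any constant positive integer ratio. They preserve (R1) and create no singular sections. Nonconstant ratios are handled by shrinking. ∎

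### 4.3 The solutions follow a cycle

An *edge* is a connected component of the set of simple points of vertical components at which $G\ne0$. After shrinking, there are finitely many edges, and each fibre of an edge is an orbit of $V$.

We distinguish two ways of passing a corner, up to interchanging $x,z$ and changing their signs.

- **Regular passage.** The field $V/x$ is analytic and transverse to $\{x=0\}$, and it joins two edges in $\{z=0\}$.
- **Saddle passage.** The quadrant $x,z>0$ is bounded by two edges. Up to a unit, and after renaming coefficients,
$$V=-x\partial_x+Bz\partial_z+C\cdot\partial_b,\qquad xz\mid C,\qquad B(b,0,z)=z^a\cdot(\text{positive unit}),\quad a\ge0.\tag{6}$$

Suppose liftable solutions $y_j$ converge uniformly to a nowhere monotone $f$ whose graph over a compact interval $I$ lies in $U$. Let $\gamma_j$ be their lifts. Let $\Lambda$ be the set of subsequential limits of points of $\gamma_j$ that lie over the interior of $I$.

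Between consecutive crossings, $y_j'\ne0$. Since $f$ is nowhere monotone, the $b$-diameters of these arcs of $\gamma_j|_I$ tend to zero uniformly. A $V$-orbit starting off $E$ stays off $E$. It follows that $\Lambda$ is invariant under the local flow of $V$, and that $Vb=0$ on $\Lambda$. In particular, $\Lambda\subset E$.

**Lemma 8.** Every simple point of $\Lambda$ lies on an edge. For large $j$, a curve $\gamma_j$ that comes sufficiently close to a corner in $\Lambda$ passes it by a regular or saddle passage.

*Proof.* Let $m\in\Lambda$ be a simple point with $G(m)=0$. Its component is vertical.

If $G|_E\equiv0$, then $A\ne0$ by (R1), and $V/x$ is analytic and transverse to $E$. Curves passing near $m$ then reach a fixed distance from $E$. This contradicts $\Lambda\subset E$. Hence $m$ lies on a singular section.

*There are no crossings near $m$ for large $j$.* Since $dz/dt=G/x^k$, any such crossing lies on the section. We also have $dx/dt=Ax^{1-k}$. If this is divisible by $x$, uniqueness for ODEs forbids a crossing. If it has a pole, $dx/dt$ is unbounded by (R2). A crossing thus requires $A=x^a\cdot\text{unit}$ with $k=a+1$.

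Similarly, $Vy/Vt$ is a power of $x$ times a unit, so it must be analytic. With $x$ as parameter, the curve is an analytic germ solving
$$\frac{db}{dx}=h(b,x,z),\qquad x^{a+1}\frac{dz}{dx}=g(b,x,z),\qquad z(0)=0.$$
Here $g,h$ are analytic, $g(b,0,0)=0$, and $\lambda=g_z(m)\ne0$. If $a=0$, then $\lambda<0$. On a small complex polydisc about $m$,
$$|g/\lambda-z|\le|z|/5+O(|x|).$$

For small $\xi>0$, continue the germ from $x=0$ to $x=\xi$ along the following path, parametrised by $-\infty<\tau\le0$.

- If $a=0$, take $x=\xi e^{-\tau/\lambda}$ and put $\omega=-1$.
- If $a\ge1$, take $x^{-a}=\xi^{-a}-a\omega\tau/\lambda$, with $\omega=e^{3\pi i/4}$.

These paths are the dilates by $\xi$ of one rectifiable path from 0 to 1. Along them $dz/d\tau=\omega g/\lambda$, so
$$\frac{d|z|}{d\tau}\le-\frac{|z|}2+O(\xi).$$
Hence $z=O(\xi)$, and $b$ moves by $O(\xi)$. The continuation therefore exists for all $\xi\le\xi_0$, where $\xi_0$ is independent of the crossing.

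Its endpoint value is analytic in $\xi$ and agrees with the germ for small $\xi$. It is thus the real continuation of the curve. So every curve crossing near $m$ reaches $x=\xi_0$, which is impossible for large $j$.

Consequently, a curve $\gamma_j$ passing close to $m$ enters and leaves a small coordinate box without a crossing. Its $b$-displacement and its $x$-coordinate tend to zero. It must therefore enter and leave through the faces $z=\pm\delta$. But $G_z\ne0$, so near $E$ these faces are both entrances or both exits. This contradiction proves the first assertion.

*Corners.* Let $m\in\Lambda$ be a corner. Then $C(m)=0$, and by (R1) we may assume $A\ne0$.

If $V$ vanishes on $\{x=0\}$, the curves follow the regular field $V/x$. Both halves of $\{z=0\}$ then meet $\Lambda$, so they are edges. This is a regular passage.

Otherwise, having shrunk $U$ beforehand, $V$ is nonzero on $E$ near $m$ except on the corner section. Since $V$ is tangent to $E$, crossings can occur only on that section. At such a crossing,
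$$\frac{d}{dt}\log|x|=\frac A{Vt},\qquad \frac d{dt}\log|z|=\frac B{Vt}$$
have simple poles, with residues $\operatorname{ord}_tx$ and $\operatorname{ord}_tz$. So the monomial $Vt$ has a simple zero along the curve. One of the two orders is therefore 1, and their ratio is $A/B$. This contradicts (R3).

Thus the curve traverses a small box within one quadrant, say $x,z>0$. Normalise $Vx=-x$. The $V$-orbit can exit only through $z=\delta$, near $\{x=0\}$. By the first assertion, this half of $\{x=0\}$ is an outgoing edge. The orbit must then enter through $x=\delta$, near an edge in $\{z=0\}$. This gives (6). ∎

On each side of each edge, fix a small analytic transversal with coordinates $(b,u)$, where $u>0$ and the edge is $u=0$. Following $X$ along that side may lead to a regular or saddle passage, or around a closed edge. In these cases the transversal has a well-defined successor. There are finitely many cycles under this successor map.

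If $\Lambda$ meets a fibre of an edge, it contains the closure of that fibre. So Lemma 8 and compactness give the following conclusion.

> After passing to a subsequence and a smaller interval $I$, the curves $\gamma_j|_I$ run repeatedly around one fixed cycle. Their $u$-coordinates on its transversals, and their $b$-displacements per circuit, tend to zero uniformly.

### 4.4 The passage maps

Consider maps $T(b,u)=(\beta,v)$ defined for $b\in U$ and small $u>0$. Call $T$ *tame* if the following hold for all sufficiently small $u$, uniformly in $b$.

- **(T1)** For some $c>0$, we have $|\beta-b|\le u^c$ and $u^{1/c}\le v\le u^c$.
- **(T2)** For every $N$, every subbox has a further subbox on which $|T-\widetilde T|\le u^N$ for some definable map $\widetilde T$.

Put $\mathbf e(b,u)=(b,e^{-1/u})$.

**Lemma 9.** After shrinking, a composition of tame maps is tame. If $T$ is tame, so is $\mathbf e^{-1}T\mathbf e$.

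*Proof.* Condition (T1) is immediate in both cases.

After shrinking, a bounded definable function is $C^1$ for small $u$, with all partial derivatives bounded by $u^{-2}$. Otherwise (O) would give a product on which one partial derivative exceeds $u^{-2}$ in absolute value. Integrating it would contradict boundedness.

Approximate $T_2$ to order $N$, and then $T_1$ to order $N'$, with a common constant $c$ in (T1). The derivative bound for $\widetilde T_2$ gives
$$|T_2T_1-\widetilde T_2\widetilde T_1|=O(u^{cN}+u^{N'-2/c}).$$
This proves (T2) for compositions.

For conjugation, take $N\ge1+1/c$. The error in $\beta$ and the relative error in $v$ are then at most $u$. After conjugation by $\mathbf e$, the errors are $O(e^{-1/u})$. ∎

**Lemma 10.** After shrinking, each passage map between successive transversals, taken in either direction, has the form $T$, $\mathbf eT$ or $T\mathbf e^{-1}$, with $T$ tame.

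*Proof.* Motion along an edge or through a regular passage gives an analytic map
$$(b,u)\mapsto(b+O(u),\,u\cdot\text{unit}).$$
Such a map is tame. Both it and its conjugate by $\mathbf e$ are definable and Lipschitz. In a saddle passage we may therefore use coordinates and transversals depending on the required accuracy $N$.

In (6), rescale a small box so that the orbit enters at $(b,x,z)=(b_0,1,u)$ and exits at $z=1$. Let $s$ be the flow time of $V$ and $S$ the exit time. The passage map is $(b_0,u)\mapsto(b(S),e^{-S})$.

**Case $a=0$.** Let $\lambda(b)=B(b,0,0)>0$, and let $J$ be the ideal $(xz)$.

Linearise the one-dimensional field on $\{x=0\}$. Then remove $B(b,x,0)-\lambda$ by a change $z\mapsto ze^{h(b,x)}$. Now $B-\lambda$ and $C$ lie in $J$.

Put $V_0=-x\partial_x+\lambda z\partial_z$. For $H,h\in J^n$ with $n\ge1$, the change $(b,z)\mapsto(b+H,ze^h)$ alters $C$ by $V_0H$ and alters $B-\lambda$ by $V_0h-d\lambda\cdot H$, modulo $J^{n+1}$.

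The operator $V_0$ multiplies $x^iz^j$ by $j\lambda-i$. After shrinking, those multipliers with $1\le\min(i,j)<N$ that are not identically zero are uniformly bounded away from zero, also for nearby complex $b$. So the corresponding terms can be removed by convergent changes, successively for $n<N$. Modulo $J^N$, one of two forms results:

- $B=\lambda(b)$ and $C=0$; or
- $\lambda\equiv k/l$ is rational, and $B-\lambda$ and $C$ are polynomials in $\rho=x^kz^l$ without constant term, with coefficients analytic in $b$.

On a small box, $\lambda/2\le B\le2\lambda$. Hence $S\asymp\log(1/u)$. Along the passage,
$$xz\le\min(e^{-s},ue^{2s\max\lambda})\le u^c,$$
with $c>0$ independent of $N$. This proves (T1).

In the first form, the passage map is $(b_0,u^{1/\lambda(b_0)})+O(u^{cN}S^2)$.

In the second form, drop the terms in $J^N$. This leaves a closed system for $(b,\log\rho)$, with Lipschitz constant $O(u^c)$ along the passage. By Gronwall's inequality, the truncation error is $O(u^{cN}S)$. The exit time solves $\log\rho+ks=0$, whose left side has derivative $k+o(1)$. So it has an error of the same order.

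Rescale $\rho$ by $u^{-l}$ and time by $u^l$. The truncated system remains analytic, so its solution $(b,\rho/u^l)$ is an analytic function of $(b_0,u^l,u^ls)$ near $(b_0,0,0)$. Since $u^lS\to0$, the truncated passage map is definable.

Thus (T2) holds in both forms. Interchanging $x$ and $z$ treats the reverse passage.

**Case $a\ge1$.** Put $B_0(b,z)=B(b,0,z)$. We first arrange that $B-B_0$ and $C$ are divisible by $xz^N$, where $N>a$.

A change $z\mapsto ze^{h(b,x)}$ makes them divisible by $xz$. Suppose they are divisible by $xz^n$, with $n\ge1$. Use the change
$$(b,z)\mapsto\big(b+z^nH(b,x),\;z\exp(z^nh(b,x))\big),\qquad H(b,0)=0,\quad h(b,0)=0.$$
Modulo $xz^{n+1}$, it alters $C$ by $-z^nxH_x$ and $B-B_0$ by $-z^nxh_x$. Integration in $x$ supplies $H$ and $h$ that remove the terms of order $z^n$. This completes the induction.

Take the box so small that $0<B\le1/(2N)$. Then $z\le ue^{s/(2N)}$, so $\int_0^S xz^n\,ds=O(u^n)$ for $n\le N$. In particular, $b(s)=b_0+O(u^N)$. Define
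$$\Phi(b,u)=\int_u^1\frac{d\zeta}{\zeta B_0(b,\zeta)}.$$
Laurent expansion shows that $\Phi$ is definable. It also gives
$$\Phi\asymp u^{-a},\qquad-\Phi_u\asymp u^{-a-1},\qquad\Phi_b=O(u^{-a}).$$
Along the orbit,
$$\frac d{ds}\Phi(b_0,z)=-1+O(u^N)+O(xz^{N-a}).$$
Hence $S=\Phi(b_0,u)+O(u^{N-a})$.

The map $(b_0,u)\mapsto(b(S),1/S)$ thus satisfies (T1) and is approximated, to arbitrarily high order as $N$ grows, by $(b_0,1/\Phi)$. So the passage has the form $\mathbf eT$.

Conversely, given $(b(S),1/S)$, the definable solution $\tilde u$ of $\Phi(b(S),\tilde u)=S$ satisfies $\tilde u=u+O(u^{N+1})$. So the reverse passage has the form $T\mathbf e^{-1}$. ∎

### 4.5 Proof of Proposition 6

We treat the finitely many cycles in turn, shrinking $U$ for each. All these shrinkings are independent of $f$.

By Lemma 10, the return map of a cycle is a composition of tame maps, copies of $\mathbf e$, and copies of $\mathbf e^{-1}$. If $\mathbf e^{-1}$ occurs more often than $\mathbf e$, traverse the cycle backwards.

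Start at a transversal where the running count of $\mathbf e$ minus $\mathbf e^{-1}$ is least. Every $\mathbf e^{-1}$ is then matched with an earlier $\mathbf e$. Lemma 9 removes the matched pairs, innermost first. Two cases remain.

**Some $\mathbf e$ is unmatched.** By (T1), the return map $(\beta,v)$ satisfies $v\le u/2$ and $|\beta-b|\le u^c$ for small $u$ and some $c>0$. The total displacement of $b$ over any number of circuits is then $O(u^c)$, where $u$ is the starting value. For $\gamma_j$ this tends to zero, although $t$ must traverse $I$. So this case cannot occur.

**The return map is tame.** Traverse the cycle in the direction of increasing $t$. Let $\Delta t$ and $\Delta y$ be the increments over a circuit of $\gamma_j$ starting at $(b,u)$.

Near the starting transversal, $Vt=x^k\cdot\text{unit}$. Crossing a fixed flow box there takes $t$-time comparable to $u^k$. Since $t$ increases along the whole circuit,
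$$\Delta t\ge u^{k+1}\qquad\text{for small }u.$$

By (T2), after shrinking, $\Delta y$ is within $u^{k+2}$ of a definable function of $(b,u)$. By (O), after shrinking again, this function is everywhere nonnegative or everywhere nonpositive for small $u$. In the first case,
$$\Delta y\ge-u^{k+2}\ge-u\,\Delta t .$$

Sum this inequality over circuits of $\gamma_j$. As $j\to\infty$, the values of $u$ tend to zero uniformly and the return times become dense in $I$. Hence $f$ is nondecreasing on $I$. In the second case, $f$ is nonincreasing on $I$. Both conclusions contradict the choice of $f$.

This proves Proposition 6, and with it Theorem 3. ∎
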